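\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\title{An Online Multi-unit Allocation Algorithm with One Coin Toss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chakraborty and Devanur that the
online multi-unit allocation problem admits a competitive ratio of $1/2$
against the best single-price revenue. Our algorithm simulates two
deterministic sellers and follows one of them, chosen by a fair coin.
An argument of a few lines shows that the two sellers together always earn
at least the optimum. The same algorithm also has the second property
claimed by Chakraborty and Devanur: its ratio approaches $1$ on smooth
bid profiles.
\end{abstract}

\section{Introduction}
We give a simpler proof of the main theorem of Chakraborty and Devanur
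\cite{CD}, which concerns the sale of a perishable good in unknown supply.
The proof uses a different algorithm, which needs only one random bit.

\begin{definition}{\bf Online Multi-unit Allocation Problem.}
Bids $u_1\geq u_2\geq\dots\geq u_n>0$, each for one copy of an item, are
known in advance. The copies arrive one at a time. Their total number
$M\geq 1$ is fixed beforehand but hidden from the algorithm. On arrival,
a copy must be given to an unserved bid or discarded for good. At the end
all winners pay a common price, which may not exceed any winning bid.
\end{definition}

\begin{definition}{\bf Competitive Ratio.}
Let $f(l)=lu_l$ be the revenue from serving the $l$ highest bids, with
$f(0)=0$, and let
\[ OPT=\max_{1\leq l\leq \min\{M,n\}} f(l). \]
An algorithm has competitive ratio $\alpha$ if its expected revenue is at
least $\alpha\cdot OPT$ for all bids and all $M$.
\end{definition}

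\begin{theorem}\label{thm:main}
There is an algorithm for the online multi-unit allocation problem that
tosses a single fair coin and has competitive ratio $1/2$.
\end{theorem}

The difficulty is that $f$ can rise and fall many times. A seller who
leaves a peak of $f$ may run out of copies in the valley behind it, and a
seller who stays may miss a higher peak. The algorithm of \cite{CD} waits
at peaks for a random time. It couples the waiting times of successive
peaks, and its analysis computes probabilities and conditional expectations
in six cases.

We let two sellers share the risk instead. Each sees the whole stream of
copies, and both sell every copy, with one exception: when a seller
has sold exactly the quantity that is currently optimal, he waits while the
other goes on. Thus the two never wait at the same time, and the optimal
quantity, once reached, stays occupied. In the end either a seller holds
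the optimal quantity, or both are short of it. In the latter event both charge
at least the optimal price, and between them they have made at least $M$
sales. This is the entire argument.

For example, take one bid of $1$ and a large number of bids of $1/L$, where
$L\geq 3$ is an integer. Both sellers sell the first copy. One of them then
waits until copy $L$ arrives, while the other keeps selling. The first earns
$OPT$ if $M<L$, and the second earns $OPT$ if $M\geq L$.

The problem is due to Mahdian and Saberi \cite{MS}, who obtained the ratio
$1/4$ and showed that no algorithm beats $e/(e+1)$. The closest work to ours
is \cite{CD}, and we know of no earlier proof of the ratio $1/2$ other than
the one given there. From it we keep the idea of waiting at a peak and the
estimate $f(l)\geq lu_k$ for $l\leq k$. Both papers also build truthful
auctions with an allocation algorithm as a subroutine; we do not revisit
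those reductions. For other work on auctions with online supply see
\cite{DH,BBR}.

Algorithms that use randomness only during initialization were studied by
Reingold, Westbrook and Sleator \cite{RWS}. Tossing a coin between two
deterministic algorithms whose profits add up to the optimum is also a
known device, used for instance by Fung, Poon and Zheng \cite{FPZ} in
interval scheduling. Our contribution is a pair of such algorithms for the
present problem. The proofs below use no outside results.

\section{An Algorithm for the Allocation Problem}
For $1\leq t\leq n$, let $k(t)$ be the largest maximizer of $f$ on
$\{1,\dots,t\}$. This is the quantity one would sell if the supply were known
to be $t$. Let $K=k(n)$. Copies after the $K$-th cannot raise $OPT$, and the
algorithm discards them.

Two counters $X$ and $Y$ record the sales of the two simulated sellers.
Both are updated whatever the outcome of the coin.

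\subsection*{Pseudocode}
\begin{enumerate}
\item Set $X=Y=0$, and choose one of the two counters by a fair coin.
\item When copy $t\leq K$ arrives:
  \begin{itemize}
  \item if $X=k(t)$, add $1$ to $Y$ only;
  \item else if $Y=k(t)$, add $1$ to $X$ only;
  \item else add $1$ to both.
  \end{itemize}
  If the chosen counter went up, give the copy to the highest unserved bid.
  Otherwise discard it.
\item At the end, charge every winner the lowest winning bid.
\end{enumerate}
After copy $t$ each counter is at most $t\leq n$, so an unserved bid is
available whenever one is needed.

\section{Competitive Analysis}
We may assume $M\leq K$, since further copies change neither $OPT$ nor the
revenue of the algorithm. Write $k=k(M)$, so that $OPT=f(k)=ku_k$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ and $Y$ be the final values of the counters. The expected revenue is
$\frac12\bigl(f(X)+f(Y)\bigr)$, so it suffices to show that
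$f(X)+f(Y)\geq f(k)$.

\medskip\noindent{\bf Case 1: Neither counter ever reaches $k$.}
Then $X,Y<k$. Every copy raises at least one counter, so $X+Y\geq M\geq k$.
As the bids are non-increasing,
\[ f(X)+f(Y)\;\geq\;(X+Y)\,u_k\;\geq\;ku_k=f(k). \]

\noindent{\bf Case 2: Some counter reaches $k$.}
By then at least $k$ copies have arrived, so $k(t)=k$ for every later copy
$t\leq M$. By Step 2, if some counter equals $k(t)$ before copy $t$, then
some counter equals $k(t)$ after it. Hence $X=k$ or $Y=k$ at the end, and
again $f(X)+f(Y)\geq f(k)$.
\end{proof}

The proof uses only that $u_l=f(l)/l$ is non-increasing and that $f\geq0$
on $\{0,\dots,K\}$. It therefore also covers the general problem posed in
\cite{CD}, in which $f$ is a ``sub-linear'' function on all the natural
numbers. If such an $f$ has no largest maximizer, take $K=\infty$.

\subsection{Smooth Bid Profiles}
The proof of Theorem \ref{thm:main} is complete. We add that the same
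algorithm is nearly optimal when the valleys of $f$ are short, as \cite{CD}
remarks for its own algorithm.

Call $l$ a {\em record} if $f(l)\geq f(j)$ for all $j\leq l$. Then $k(t)$ is
the largest record not exceeding $t$. Let $a$ be the smallest record with
$a\geq M$, which exists because $M\leq K$. Let $D$ be the length of the
longest run of consecutive non-records in $\{1,\dots,k\}$, or $0$ if there
is none.

\begin{theorem}\label{thm:smooth}
For either outcome of the coin, the revenue is at least
\[ \min\Bigl\{\frac{k}{a},\;1-\frac{D}{k}\Bigr\}\cdot OPT. \]
\end{theorem}

\begin{proof}
Let $Z$ be the final value of the chosen counter. If $Z\geq k$, then
$Z\leq M\leq a$ gives
\[ f(Z)\geq ku_a=\frac ka\,f(a)\geq\frac ka\,OPT. \]
If $Z<k$, let $t\leq M$ be the last copy discarded. At that moment the
counter stood at $k(t)<k$, so $t<k$ and exactly $t-k(t)$ copies were
discarded in all. The numbers $k(t)+1,\dots,t$ are non-records, so
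$t-k(t)\leq D$. Hence $Z\geq M-D\geq k-D$, and
\[ f(Z)\geq (k-D)\,u_k=\Bigl(1-\frac Dk\Bigr)OPT. \qedhere \]
\end{proof}

In the notation of \cite{CD}, the records form the intervals $[a_j,b_j]$,
and $D_i=\max_{j\leq i}(a_{j+1}-b_j)$ with $D_0=0$. If $b_i<M<a_{i+1}$, then
$k=b_i$, $a=a_{i+1}$ and $D\leq D_{i-1}$. If $a_{i+1}\leq M\leq b_{i+1}$,
then $k=a=M$ and $D\leq D_i$. In both ranges Theorem \ref{thm:smooth} gives
the ratio $1-\epsilon$ for every
$\epsilon\geq\max\{D_{i-1}/b_i,\;D_i/a_{i+1}\}$, which is the bound stated
there.\footnote{The first numerator is printed as $D_i-1$ in the arXiv
version of \cite{CD}. The bound holds under that reading too, since
$D\leq D_i-1$.}

\section{Conclusion and Open Problems}
One coin toss suffices for the ratio $1/2$, and no mixture of two
deterministic algorithms does better. To see this, fix $0<\epsilon<1/2$ and
take $n\geq1/\epsilon^2$ bids, one equal to $1$ and the rest equal to
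$\epsilon$. Consider the algorithm that is chosen with probability at least
$1/2$. If it makes a second sale within the first $n$ copies, end the supply
at that moment; it earns at most $2\epsilon$, while $OPT\geq1$. Otherwise take
$M=n$; it earns at most $1$, while $OPT\geq1/\epsilon$. Either way it earns at
most $2\epsilon\cdot OPT$, so the mixture has ratio at most $1/2+\epsilon$.

Chakraborty and Devanur conjecture that the ratio $2/3$ can be attained.
We do not settle this. It would be interesting to know how much can be
gained by simulating three or more sellers.

\begin{thebibliography}{9}

\bibitem{BBR} Moshe Babaioff, Liad Blumrosen, Aaron Roth:
{\it Auctions with online supply.} Games and Economic Behavior (90) 2015:
p.227--246.

\bibitem{CD} Sourav Chakraborty, Nikhil R. Devanur:
{\it An online multi-unit auction with improved competitive ratio.}
WINE 2009. arXiv:0901.1427.

\bibitem{DH} Nikhil R. Devanur, Jason D. Hartline:
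{\it Limited and online supply and the Bayesian foundations of prior-free
mechanism design.} ACM Conference on Electronic Commerce 2009.

\bibitem{FPZ} Stanley P. Y. Fung, Chung Keung Poon, Feifeng Zheng:
{\it Improved randomized online scheduling of intervals and jobs.}
arXiv:1204.2933.

\bibitem{MS} Mohammad Mahdian, Amin Saberi:
{\it Multi-unit auctions with unknown supply.} ACM Conference on Electronic
Commerce 2006: p.243--249.

\bibitem{RWS} Nick Reingold, Jeffery Westbrook, Daniel D. Sleator:
{\it Randomized competitive algorithms for the list update problem.}
Algorithmica (11) 1994: p.15--32.

\end{thebibliography}
\end{document}
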